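\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact number of solutions of nonlocal equations]{The exact number of solutions for nonlocal equations with critical and supercritical powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive solutions of
$$\Ds u=u^p-\eps u^q\ \text{ in }\Om,\qquad u=0\ \text{ in }\Rn\setminus\Om,$$
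where $s\in(0,1)$, $N>2s$ and $q>p=\frac{N+2s}{N-2s}$. If $\Om$ is smooth, bounded and convex, there are \emph{exactly two} for every small $\eps>0$. No symmetry and no energy bound are assumed. In star-shaped domains we describe all solutions as $\eps\to0$, and we prove existence and local uniqueness of multi-bubble solutions at nondegenerate configurations. The same proof gives uniqueness and nondegeneracy for the slightly subcritical fractional Lane--Emden problem in smooth bounded convex domains. One ingredient is that the fractional Robin function of a bounded convex domain has positive definite Hessian.
\end{abstract}

\maketitle

\section{\bf Introduction}

A Dirichlet problem with a critical power has no positive solution in a star-shaped domain, but a small perturbation can create some. One then wants to know what they look like and how many there are. We study these questions for
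\begin{equation}\tag{$P_\eps$}
\Ds u=u^p-\eps u^q\ \text{ in }\Om,\qquad u>0\ \text{ in }\Om,\qquad u=0\ \text{ in }\Rn\setminus\Om .
\end{equation}
Here $s\in(0,1)$, $N>2s$, $q>p$, $\Om\subset\Rn$ is a bounded domain with smooth boundary, and
$$\Ds u(x)=c_{N,s}\,\mathrm{P.V.}\int_{\Rn}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy$$
is normalised to have symbol $|\xi|^{2s}$. Except in Theorem \ref{t:max} and Section 2, we take $p=2^*-1=\frac{N+2s}{N-2s}$. Our method treats at the same time the slightly subcritical problem
\begin{equation}\tag{$S_\eps$}
\Ds u=u^{p-\eps}\ \text{ in }\Om,\qquad u>0\ \text{ in }\Om,\qquad u=0\ \text{ in }\Rn\setminus\Om .
\end{equation}
Let $X_0(\Om)=\{v\in H^s(\Rn):v=0\text{ in }\Rn\setminus\Om\}$. By a solution we mean a weak solution, in $X_0(\Om)\cap L^{q+1}(\Om)$ for $(P_\eps)$ and in $X_0(\Om)$ for $(S_\eps)$.

For $s=1$, concentrating solutions of $(P_\eps)$ were studied by Merle and Peletier \cite{MP}. The nonlocal problem was treated by Bhakta, Mukherjee and Santra \cite{BMS}, whose paper is our starting point. They found solutions along a sequence $\eps_n\to0$ and computed the blow-up rate of solutions whose Sobolev quotient tends to the best constant. They also proved that two such solutions coincide if they have the same maximum, $N>4s$, and $\Om$ is symmetric and convex in each coordinate direction.

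For $(S_\eps)$, bubbling solutions were constructed by D\'avila, L\'opez R\'ios and Sire \cite{DRS}. De Marchis, Ianni and Salda\~na \cite{DIS} recently described the low energy solutions and proved uniqueness and nondegeneracy in the same class of symmetric domains. They leave general convex domains as an open problem. For $s=1$, the reduction of nearly critical problems to Green and Robin functions is carried out in \cite{BLR}, and solutions of the Brezis--Nirenberg problem are counted in \cite{CLP}. See \cite{DIS} for an account of local uniqueness results, including that of Li, Wei and Zou in convex domains. In this paper we determine the whole solution set of both problems in every smooth bounded convex domain, for all $N>2s$ and all small $\eps$.

Put $m=N-2s$ and $d(x)=\dist(x,\pa\Om)$. Let $E(x,y)=a_{N,s}|x-y|^{-m}$ be the fundamental solution of $\Ds$, let $G=E-H$ be the Green function of $\Om$, and let $R(x)=H(x,x)$ be the Robin function. Our first result isolates one solution, which does not concentrate.

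\begin{theorem}\label{t:max}
Let $1<p<q$. There are $\theta\in(0,1)$ and $\eps_0>0$ such that, for $\eps<\eps_0$, problem $(P_\eps)$ has exactly one solution $\bar u_\eps$ with $\eps^{1/(q-p)}\|\bar u_\eps\|_\infty>\theta$. It lies above every other solution, and $\eps^{1/(q-p)}\bar u_\eps\to1$ locally uniformly in $\Om$.
\end{theorem}

We call \emph{small} every solution of $(P_\eps)$ other than $\bar u_\eps$, and every solution of $(S_\eps)$. Let $U(x)=(1+\tau_{N,s}|x|^2)^{-m/2}$ be the radial solution of $\Ds U=U^p$ with $U(0)=1$. Put $U_{\mu,\xi}=\mu^{-m/2}U((\cdot-\xi)/\mu)$ and $A=\int_{\Rn}U^p$. Define
\begin{align*}
&r=q-p,&&\beta=\frac{q-p}{q+1}\int_{\Rn}U^{q+1},&&\phi(t)=\frac{t^{-r}}r&&\text{for }(P_\eps),\\
&r=0,&&\beta=\frac1{p+1}\int_{\Rn}U^{p+1},&&\phi(t)=-\log t&&\text{for }(S_\eps).
\end{align*}
In both cases define $\ga$ by $\ga^{m/2}=\eps^{1/(r+2)}$. For $a=(t,\xi)\in(0,\infty)^k\times\Om^k$, with $\xi_1,\dots,\xi_k$ distinct, set
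$$\Psi_k(a)=\frac{A^2}2\Big(\sum_jt_j^2R(\xi_j)-\sum_{i\ne j}t_it_jG(\xi_i,\xi_j)\Big)+\beta\sum_j\phi(t_j).$$
To $\eps$ and $a$ we attach the scales, the weight and the rescalings
$$\mu_j=\ga\,t_j^{2/m},\qquad W=\sum_jU_{\mu_j,\xi_j},\qquad w^{[j]}(y)=\mu_j^{m/2}w(\xi_j+\mu_jy).$$

\begin{definition}
Let $\eps_n\to0$. Functions $u_n$ concentrate at $a$ if there are $a_n\to a$ such that, with the objects attached to $\eps_n$ and $a_n$,
\begin{equation}\label{conc}
|u_n|\le CW\ \text{ in }\Om,\qquad u_n^{[j]}\to U\ \text{ in }C_{loc}(\Rn)\quad(j=1,\dots,k).
\end{equation}
\end{definition}

\begin{theorem}\label{t:prof}
Let $\Om$ be star-shaped. There is $k_0$ such that every sequence of small solutions $u_n$ with $\eps_n\to0$ has a subsequence which concentrates at a critical point $(t,\xi)$ of $\Psi_k$, for some $1\le k\le k_0$. Along it,
\begin{equation}\label{far}
\eps_n^{-1/(r+2)}\frac{u_n}{d^s}\to A\sum_jt_j\frac{G(\cdot,\xi_j)}{d^s}\quad\text{in }C_{loc}(\overline\Om\setminus\{\xi_1,\dots,\xi_k\}).
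\end{equation}
\end{theorem}

A solution is \emph{nondegenerate} if the linearised equation has no nonzero solution in $X_0(\Om)$.

\begin{theorem}\label{t:loc}
Let $a^0$ be a nondegenerate critical point of $\Psi_k$ and let $\eps_n\to0$. For large $n$ there are small solutions $u_n$ which concentrate at $a^0$. Any two such sequences coincide for large $n$, and $u_n$ is nondegenerate for large $n$.

Consequently, suppose that $\Om$ is star-shaped and that the functions $\Psi_k$, $k\ge1$, have altogether $n_0<\infty$ critical points up to relabelling, all nondegenerate. Then, for all small $\eps$, there are exactly $n_0$ small solutions.
\end{theorem}

In a convex domain no hypothesis on $\Psi_k$ is needed. This is our main result.

\begin{theorem}\label{t:conv}
Let $\Om$ be a smooth bounded convex domain, $N>2s$ and $q>p=2^*-1$. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$:
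\begin{itemize}
\item[(i)] $(P_\eps)$ has exactly two solutions, $\bar u_\eps$ and a small one $u_\eps$;
\item[(ii)] $(S_\eps)$ has exactly one solution $u_\eps$.
\end{itemize}
In both cases $u_\eps$ is nondegenerate, it concentrates as a single bubble at the unique minimum point $\xi_0$ of $R$, and
$$\lim_{\eps\to0}\eps\|u_\eps\|_\infty^{r+2}=\frac{A^2R(\xi_0)}{\beta}.$$
\end{theorem}

\begin{remark}
Part (i) removes from \cite[Theorem 1.3]{BMS}, for convex domains, the symmetry, the energy condition, the equality of the maxima and the restriction $N>4s$. Theorem \ref{t:prof} removes the energy condition from \cite[Theorem 1.2]{BMS} and locates the blow-up points. Part (ii) solves the problem left open in \cite{DIS}. For $p>2^*-1$ we prove only Theorem \ref{t:max} and do not count the other solutions.
\end{remark}

Theorem \ref{t:conv} uses the fact that $D^2R>0$ in convex domains (Theorem \ref{t:robin}), which answers a question of Djitte and Sueur \cite{DS}. For the Laplacian, convexity of $R$ is due to Caffarelli and Friedman \cite{CF} and to Cardaliaguet and Tahraoui \cite{CT}. Liang and Wang \cite{LW}, building on work of Li, Liu and Ma for $s=1$, proved Hessian positivity for the \emph{spectral} fractional Laplacian. Like them we use the scaling of the heat kernel. Their convexity proof also relies on Gaussian log-concavity, which is not available here.

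Several ideas come from the local theory. Theorem \ref{t:max} is a nonlocal relative of results of Dancer \cite{Da} and Cl\'ement and Sweers \cite{ClS}, and it uses their sweeping argument. The boundary estimate by inversion follows \cite{Han}. The mass bound adapts the moving sphere proof of Schoen's Harnack inequality by Li and Zhang \cite{LZ}, in the pointwise form of \cite{CLZ}. Several bubbles are excluded in convex domains by the argument of Grossi and Takahashi \cite{GT}. To obtain local uniqueness for all $N>2s$, we compare two solutions only after a diffeomorphism has matched their bubbles.

We use the following known results. Kernels also denote their integral operators.
\begin{itemize}
\item[(K1)] \cite{RS1} If $g\in L^\infty(\Om)$, then $Gg$ is the solution in $X_0(\Om)$ of $\Ds u=g$. It belongs to $C^s(\Rn)$, $Gg/d^s\in C(\overline\Om)$, and interior H\"older and Schauder estimates hold.
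\item[(K2)] \cite{CS} We have $c\,d(x)^sd(y)^s\le G(x,y)\le Cd(x)^s|x-y|^{s-N}$ (for $N=1$, $G$ is explicit). Moreover $H(x,y)=\int E(x,z)\,\omega_y(dz)$ for a probability measure $\omega_y$ on $\Rn\setminus\Om$. The function $H$ is symmetric and smooth in $\Om\times\Om$. It is bounded, as is each of its $x$-derivatives, for $x$ in a compact subset of $\Om$ and $y\in\Om$.
\item[(K3)] \cite[Theorem 1.1]{DFW} Let $u\in X_0(\Om)\cap L^\infty$ solve $\Ds u=f(u)$, with $f$ locally Lipschitz and $F(\tau)=\int_0^\tau f$. For every Lipschitz field $X$ on $\Rn$,
$$\Gamma(1+s)^2\int_{\pa\Om}\Big(\frac u{d^s}\Big)^2X\cdot\nu=2\int_\Om F(u)\dv X-\iint(u(x)-u(y))^2K_X(x,y),$$
where $K_X$ does not depend on $u$ and $|K_X|\le C\|\nabla X\|_\infty|x-y|^{-N-2s}$. For $X=x$ the right side is $\int_\Om(2NF(u)-muf(u))$, which is the identity of \cite{RS2}.
\item[(K4)] The positive solutions $Z\in L^{p+1}(\Rn)$ of $Z=EZ^p$ are the $U_{\mu,\xi}$ \cite{CLO}. The bounded solutions of $\Ds\omega=pU^{p-1}\omega$ in $\Rn$ are spanned by $Z_0=x\cdot\nabla U+\frac m2U$ and $Z_l=\pa_lU$, $1\le l\le N$ \cite{DPS}.
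\end{itemize}
Testing $(P_\eps)$ with $(u-\eps^{-1/(q-p)})_+$ gives $u\le\eps^{-1/(q-p)}$. Solutions of $(S_\eps)$ are bounded by the usual subcritical bootstrap. So all solutions are continuous in $\Rn$ and smooth in $\Om$.

Theorems \ref{t:max} and \ref{t:prof} are proved in Sections 2 and 3. Section 4 contains the proofs of Theorems \ref{t:loc} and \ref{t:conv}. The Appendix treats the Robin function.

\medskip
{\bf Notations}: Positive constants $c,C$ do not depend on $\eps$ or on the solution, and $\asymp$ means equality up to such constants. The outer unit normal is $\nu$. The index $n$ is often omitted.

\section{\bf Asymptotic behavior of the maximal solution}

Let $L=\eps^{-\frac{p-1}{2s(q-p)}}$, $D=L\Om$ and $v=\eps^{1/(q-p)}u(\cdot/L)$. Then $(P_\eps)$ becomes
\begin{equation}\label{eqv}
\Ds v=g(v):=v^p-v^q,\quad 0<v\le1\ \text{ in }D,\qquad v=0\ \text{ in }\Rn\setminus D.
\end{equation}
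In this section $L$ is large, $d$ is the distance to $\pa D$, and $\Lambda=\max_{[0,1]}|g'|$.

\begin{lemma}\label{l:hopf}
Fix $T\ge4$. Let $0\le w\in X_0(D)\cap C(\Rn)\cap C^\infty(D)$ solve $\Ds w=Vw$ in $D$, with $|V|\le\Lambda$. Then
\begin{itemize}
\item[(i)] $\frac w{d^s}(\sigma)\ge c\int_{B_T(\sigma)}w$ for all $\sigma\in\pa D$;
\item[(ii)] $[w]_{H^s(B_2(z))}\le Cw^\sharp(z)$ for all $z\in\Rn$, where $[\,\cdot\,]$ is the Gagliardo seminorm and $w^\sharp(z)=\int w(y)(1+|y-z|)^{-N-2s}dy$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B=B_1(z)\subset D\cap B_T(\sigma)$ and $b(x)=(1-|x-z|^2)_+^s$, so that $\Ds b$ is constant in $B$. For $\eta\ge0$ we have, in $B$,
$$(\Ds+\Lambda)(\eta b+w1_{\Rn\setminus B})\le C\eta-c\int_{B_T(\sigma)\setminus B}w .$$
Since $(\Ds+\Lambda)w\ge0$, comparison gives $w\ge c\,b\int_{B_T(\sigma)\setminus B}w$ in $B$. The balls $B'=B_1(\sigma-\nu)$ and $B''=B_1(\sigma-3\nu)$ are disjoint and lie in $D$. The choice $B=B''$ gives $\int_{B''}w\ge c\int_{B'}w$, hence $\int_{B_T(\sigma)\setminus B'}w\ge c\int_{B_T(\sigma)}w$. The choice $B=B'$ now gives (i).

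(ii) Let $\mathsf P_t$ be the Dirichlet semigroup of $\Ds$ in $D$. From $\frac d{dt}\mathsf P_tw=-\mathsf P_t(Vw)\ge-\Lambda\mathsf P_tw$ we get $w\le e^\Lambda\mathsf P_1w$. The kernel of $\mathsf P_1$ is at most the free one, hence at most $C(1+|x-y|)^{-N-2s}$. Thus $\sup_{B_4(z)}w\le Cw^\sharp(z)$. Take a cut-off $\chi\in C_c^\infty(B_3(z))$ with $\chi=1$ on $B_2(z)$. Testing with $\chi^2w$ gives
$$[\chi w]_{H^s(\Rn)}^2\le C\int\chi^2w^2+\iint\frac{w(x)w(y)(\chi(x)-\chi(y))^2}{|x-y|^{N+2s}}\le Cw^\sharp(z)^2.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:max}]
{\bf Step 1}: \emph{Existence.} Take $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le\psi(0)=1$. At every zero of $\psi$ we have $\Ds\psi<0$. By compactness the same holds on $\{\psi\le\eta\}$ for some $\eta>0$. Hence, given $\theta_1\in(0,1)$, there is a large $\rho$ such that $\underline v=\theta_1\psi(\cdot/\rho)$ satisfies
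\begin{equation}\label{sub}
\Ds\underline v<g(\underline v)\quad\text{in }\Rn.
\end{equation}
Monotone iteration from the supersolution $1$ yields a solution $\bar v$ of \eqref{eqv}. It lies above every solution, and above $\underline v(\cdot-y)$ whenever $d(y)>\rho$. So $\bar v\ge\theta_1$ on $\{d>\rho\}$. Since $\theta_1$ is arbitrary, the convergence in the theorem follows. From now on fix $\theta_1$, and with it $\rho$, so that $g'\le-c_1<0$ on $[\theta_1,1]$.

{\bf Step 2}: \emph{There is $\theta<1$ such that, for large $L$, every solution with $\max v>\theta$ satisfies $v\ge\theta_1$ on $\{d>\rho\}$.} It suffices to consider sequences with $L_n\to\infty$ and $v_n(y_n)=\max v_n\to1$. Then
$$c_{N,s}\int\frac{v_n(y_n)-v_n(y)}{|y_n-y|^{N+2s}}\,dy=g(v_n(y_n))\to0,$$
so $v_n(y_n+\cdot)\to1$ in $L^1_{loc}$. As $D$ has exterior tangent unit balls, $d(y_n)\to\infty$. By interior estimates the convergence is locally uniform. Hence $v_n\ge\underline v(\cdot-y_n)$ for large $n$. The set of $y\in\{d>\rho\}$ with $v_n\ge\underline v(\cdot-y)$ is relatively closed. It is also open, because \eqref{sub} excludes a contact point in $\overline{B_\rho(y)}$. Since $\{d>\rho\}$ is connected for large $L$, the claim follows.

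{\bf Step 3}: \emph{Uniqueness.} Let $\max v>\theta$ and $w=\bar v-v\ge0$. Then $\Ds w=Vw$ with $|V|\le\Lambda$, and $V\le-c_1$ on $\{d>\rho\}$. Testing with $\min(w/\tau,1)$ and letting $\tau\to0$ gives $\int Vw\ge0$. Together with Lemma \ref{l:hopf}(i) for $T=\rho+5$, this yields
$$\int_Dw\le C\int_{\{d\le\rho\}}w\le C\int_{\pa D}\frac w{d^s}.$$
The same lemma gives $\bar v/d^s\ge c$ on $\pa D$.

Extend the normal of $\pa\Om$ to a field $\tilde\nu\in C_c^\infty(\Rn;\Rn)$. Apply (K3) in $D$ to $\bar v$ and to $v$, with $X=L\tilde\nu(\cdot/L)$, and subtract. With $S=v+\bar v$ we find
$$cL\int_{\pa D}\frac w{d^s}\le C\int_Dw+C\iint\frac{|S(x)-S(y)|\,|w(x)-w(y)|}{|x-y|^{N+2s}}.$$
The region $|x-y|>1$ contributes at most $C\int w$. By Lemma \ref{l:hopf}(ii), applied to $v$, $\bar v$ and $w$, the rest is at most
$$C\int_{\Rn}[S]_{H^s(B_2(z))}[w]_{H^s(B_2(z))}\,dz\le C\int_{\Rn}w^\sharp\le C\int_Dw .$$
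Therefore $L\int w\le C\int w$, and $w=0$ for large $L$.
\end{proof}

\section{\bf The critical case and the proof of Theorem \ref{t:prof}}

From now on $p=2^*-1$ and $\eps$ is small. Let $f$ be the nonlinearity of $(P_\eps)$ or $(S_\eps)$, extended by $0$ to negative arguments. Put $Q(\tau)=2F(\tau)-\frac mN\tau f(\tau)$, that is,
$$Q(\tau)=\frac mN\,\frac{r\eps}{q+1}\,\tau_+^{q+1}\quad\text{for }(P_\eps),\qquad Q(\tau)=\frac mN\,\frac{\eps}{p+1-\eps}\,\tau_+^{p+1-\eps}\quad\text{for }(S_\eps).$$
Let $p_\eps=p$ in the first case and $p_\eps=p-\eps$ in the second. For $\tau>0$, the quotient $f(\tau)/\tau^p$ is strictly decreasing and $f'(\tau)\le p\tau^{p_\eps-1}$.

In Lemmas \ref{l:ms}--\ref{l:dec}, $u$ is a small solution. By Theorem \ref{t:max},
$$c\,u^{p_\eps}\le f(u)\le u^{p_\eps}.$$
We write
$$M=\max u,\qquad\ell=M^{-(p_\eps-1)/(2s)},\qquad I=\int_\Om f(u)\,d^s .$$
Since $M\le M^{p_\eps}\|G1\|_\infty$, we have $M\ge c$.

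For a sphere $\pa B_\la(\zeta)$, let $x^\la=\zeta+\la^2(x-\zeta)/|x-\zeta|^2$ and
$$u_\la(x)=\Big(\frac\la{|x-\zeta|}\Big)^mu(x^\la),\qquad w_\la=u_\la-u .$$
Note that $u_\la$ vanishes near $\zeta$. For $x,y\in B_\la(\zeta)$ define
\begin{align}
\kappa_\la(x,y)&=|x-y|^{-N-2s}-\Big(\frac{|y-\zeta|\,|x-y^\la|}\la\Big)^{-N-2s}\notag\\
&=\frac{1-(1+\Theta)^{-(N+2s)/2}}{|x-y|^{N+2s}}>0,\qquad
\Theta=\frac{(\la^2-|x-\zeta|^2)(\la^2-|y-\zeta|^2)}{\la^2|x-y|^2}.\label{kap}
\end{align}

\begin{lemma}\label{l:ms}
Let $\zeta\in\Rn$, $\la_1>0$ and $0\le b<1/\la_1$. Put $K_\la=\{|x-\zeta|\le b\la^2\}$ and $\Sigma_\la=(\Om\cap B_\la(\zeta))\setminus K_\la$. Suppose that for every $\la\le\la_1$:
\begin{itemize}
\item[(a)] $x^\la\in\Om$ for all $x\in\Sigma_\la$;
\item[(b)] $w_\la\ge0$ on $\pa K_\la$, and $\int_{K_\la}w_\la(y)\kappa_\la(x,y)\,dy\ge0$ whenever $x\in\Sigma_\la$ and $w_\la(x)\le0$.
\end{itemize}
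Then $w_\la>0$ in $\Sigma_\la$ for every $\la\le\la_1$.
\end{lemma}

\begin{proof}
Write $B=B_\la(\zeta)$, $w=w_\la$, $\kappa_0=|x-y|^{-N-2s}$ and $\mathcal N_\la=\{y\in\Sigma_\la:w(y)<0\}$. We have $w\ge0$ outside $\Om$ and on $\pa(B\setminus K_\la)$. So if $w$ is not positive throughout $\Sigma_\la$, its minimum over $B\setminus K_\la$ is attained at some $x\in\Sigma_\la$ with $w(x)\le0$.

The Kelvin transform of $w$ is $-w$. Inverting the integral over $\Rn\setminus B$, we obtain
\begin{align*}
\frac{\Ds w(x)}{c_{N,s}}&=\mathrm{P.V.}\int_B(w(x)-w(y))\kappa_\la\,dy+w(x)\Big(\int_B(\kappa_0-\kappa_\la)\,dy+\int_{\Rn\setminus B}\kappa_0\,dy\Big)\\
&\le w(x)\int_{\Rn\setminus\mathcal N_\la}\kappa_0\,dy .
\end{align*}
Here we used (b), and the last expression is read as $0$ if $w(x)=0$. On the other hand, with $\alpha=(\la/|x-\zeta|)^m>1$, condition (a) gives
$$\Ds w(x)=\alpha^pf(u_\la/\alpha)-f(u)>f(u_\la)-f(u)\ge p\,\ell^{-2s}w(x).$$
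Hence $w(x)<0$ and $c|\mathcal N_\la|^{-2s/N}\le\int_{\Rn\setminus\mathcal N_\la}\kappa_0\le p\,\ell^{-2s}$.

So for each $\la$, either $w_\la>0$ in $\Sigma_\la$ or $|\mathcal N_\la|\ge c\ell^N$. The first alternative holds for small $\la$. It is equivalent to $\mathcal N_\la=\emptyset$, which is a closed condition. It is also open, because it implies $|\mathcal N_{\la'}|\to0$ as $\la'\to\la$.
\end{proof}

\begin{lemma}\label{l:bd}
There is $\de_0>0$ such that, whenever $x\in\Om$ and $d(x)<\de_0$, we have $u\ge2^{-m/2}u(x)$ on a ball of radius $\de_0/10$ contained in $\{d>\de_0\}\cap\Om$. Moreover,
$$I\le C,\qquad u\le CI\ \text{ on }\{d<\de_0\},\qquad\int_\Om f(u)\asymp I,\qquad\frac u{d^s}\asymp I\ \text{ on }\pa\Om .$$
\end{lemma}

\begin{proof}
Let $\bar d$ be the signed distance, positive in $\Om$. Choose $\de_0$ so that, on every ball $B_{18\de_0}(\zeta)$ with $|\bar d(\zeta)|\le3\de_0$, the function $\bar d$ is smooth and $\nabla\bar d$ oscillates by less than $1/6$.

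Let $-3\de_0\le\bar d(\zeta)\le-\de_0/2$, $\la\le3\de_0$ and $x\in\Om\cap B_\la(\zeta)$. On the ray from $\zeta$ through $x$, the slope of $\bar d$ exceeds $1/6$ somewhere between $\zeta$ and $x$. It is therefore positive throughout $B_{18\de_0}(\zeta)$. This ball contains $x^\la$, so $x^\la\in\Om$. Thus Lemma \ref{l:ms} applies with $b=0$ and $\la_1=3\de_0$.

Given $x\in\Om$ with $d(x)<\de_0$ and $y\in B_{\de_0/10}(x+2\de_0\nabla d(x))$, take $\zeta=2x-y$ and $\la=\sqrt2\,|x-\zeta|$. Then $x^\la=y$, and we get $u(x)\le2^{m/2}u(y)$.

It follows that $u(x)\le C\int u=C\int f(u)\,G1\le CI$. By (K2), $u\ge cId^s$. Hence $I\ge cI^{p_\eps}$, so $I\le C$. Therefore $f(u)\le CI$ on $\{d<\de_0\}$, which gives $\int f(u)\asymp I$. The upper bound in (K2) then gives $u/d^s\le CI$ on $\{d<\de_0/2\}$.
\end{proof}

The next estimate takes the place of an energy hypothesis.

\begin{lemma}\label{l:har}
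$I\le CM\ell^m$.
\end{lemma}

\begin{proof}
Let $T$ be a large constant, fixed below. If $16T\ell\ge\de_0$, the claim follows from $I\le C$ and $M\ge c$. So let $16T\ell<\de_0$, and suppose that $I\ge C_1T^mM\ell^m$ with $C_1$ large.

By Lemma \ref{l:bd} there is $x_0\in\Om$ with $d(x_0)\ge\de_0$ and $u(x_0)\ge2^{-m/2}M$. We check the hypotheses of Lemma \ref{l:ms} for $|\zeta-x_0|=T\ell$, $\la_1=2T\ell$ and $b=4/\de_0$. Put $\rho=b\la^2<\la/2$. If $|x-\zeta|\ge\rho/2$, then $|x^\la-\zeta|\le\de_0/2$. So $x^\la\in\Om$, $d(x^\la)>\de_0/4$ and $u(x^\la)\ge cI$. This proves (a), and also
$$w_\la\ge c\la^{-m}I-M\ge(cC_1-1)M\qquad\text{for }\rho/2\le|x-\zeta|\le2\rho .$$
Everywhere else $w_\la\ge-M$. If $x\in\Sigma_\la$ and $w_\la(x)\le0$, then $|x-\zeta|>2\rho$. For such $x$, formula \eqref{kap} shows that $\kappa_\la(x,y)\le C\kappa_\la(x,y')$ for all $y,y'\in K_\la$, with $C=C(N,s)$. Hence (b) holds when $C_1$ is large.

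For $0<|y-x_0|<T\ell$, choose $\zeta=x_0-T\ell\frac{y-x_0}{|y-x_0|}$ and $\la^2=T\ell\,|y-\zeta|$. Then $x_0\in\Sigma_\la$ and $x_0^\la=y$. So $u(y)\ge2^{-m/2}u(x_0)\ge2^{-m}M$. Using the Green function of $B_{T\ell}(x_0)$, we get
$$M\ge u(x_0)\ge c(T\ell)^{2s}M^{p_\eps}=cT^{2s}M,$$
with $c$ independent of $T$. This is false for large $T$.
\end{proof}

\begin{lemma}\label{l:dec}
Let $\Om$ be star-shaped with respect to $0$. Then $M\asymp\ga^{-m/2}$ and $I\asymp\ga^{m/2}$. Every sequence of small solutions with $\eps_n\to0$ has a subsequence satisfying \eqref{conc}, with $1\le k\le k_0$, fixed $t_j>0$, and points $\xi_{j,n}\in\Om$ such that
$$d(\xi_{j,n})\ge\de_0/2,\qquad|\xi_{i,n}-\xi_{j,n}|/\ga\to\infty\quad(i\ne j).$$
\end{lemma}

\begin{proof}
{\bf Step 1}: \emph{The rate.} The function $v=u(\ell\,\cdot)/M$ satisfies $\max v=1$ and $v\le Ev^{p_\eps}$. By Lemmas \ref{l:bd} and \ref{l:har},
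$$\int v^{p_\eps}\asymp\frac I{M\ell^m}\le C.$$
We split $v^{p_\eps}$ at the level $v=\eta$ and use $\|Eg\|_\infty\le C\|g\|_\infty^{m/N}\|g\|_1^{2s/N}$. This gives $1\le C\eta^{m/N}+C|\{v>\eta\}|^{2s/N}$, so $|\{v>c\}|\ge c$. Hence $I\asymp M\ell^m$, and both $\int v^{q+1}$ and $\int v^{p_\eps+1}$ are $\asymp1$.

On $\pa\Om$ we have $x\cdot\nu\ge0$ and $\int_{\pa\Om}x\cdot\nu=N|\Om|$. So (K3) and Lemma \ref{l:bd} give $\int Q(u)\asymp I^2$. For $(P_\eps)$ this reads $\eps M^r\asymp M^{-2}$. For $(S_\eps)$ it reads $\eps\asymp\ell^m$, which implies $M^\eps\to1$ and then $\eps\asymp M^{-2}$. In both cases $M\asymp\ga^{-m/2}$ and $I\asymp\ga^{m/2}$.

{\bf Step 2}: \emph{The bubbles.} Let $z=\ga^{m/2}u(\ga\,\cdot)$. Then $z\le C$, $\max z\ge c$ and $\int z^{p_\eps}\le C$. Moreover
$$z(y)=\int\big(E(y,y')-\ga^mH(\ga y,\ga y')\big)f_\ga(z(y'))\,dy',\qquad f_\ga(\tau)=\ga^{mp/2}f(\ga^{-m/2}\tau),$$
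where $f_\ga(\tau)\le\tau^{p_\eps}$ and $f_\ga(\tau)\to\tau^p$ locally uniformly.

Suppose $z_n(y_n)\ge\eta>0$. By Lemma \ref{l:bd}, $d(\ga y_n)\ge\de_0$ for large $n$. Since $f_\ga(z_n)$ is bounded in $L^1\cap L^\infty$, a subsequence of $z_n(y_n+\cdot)$ converges locally uniformly to a positive solution $Z\in L^p\cap L^\infty$ of $Z=EZ^p$. By (K4), after a bounded shift of $y_n$, we have $Z=U_{t^{2/m},0}$. As $Z\le C$, we get $\int Z^p=At\ge c$, with $c$ independent of $\eta$.

We repeat this selection as long as there are points, at diverging distance from those already chosen, where $z_n$ stays away from $0$ along a subsequence. Because $\int z^{p_\eps}\le C$, it stops after $k\le k_0$ steps. We obtain points $y_j=\xi_{j,n}/\ga$ such that
\begin{equation}\label{van}
\lim_{\rho\to\infty}\limsup_{n\to\infty}\ \sup_{O_\rho}z_n=0,\qquad O_\rho=\Rn\setminus\bigcup_jB_\rho(y_j).
\end{equation}

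{\bf Step 3}: \emph{The pointwise bound.} Let $V=z^{p_\eps-1}1_{O_\rho}$ and $\mathcal W=\sum_j(1+|y-y_j|)^{-m}$. By H\"older's inequality, for every $T\ge1$,
$$\|EV\|_\infty\le CT^{2s}\|V\|_\infty+C\big\||y|^{-m}\big\|_{L^{p_\eps}(|y|>T)} .$$
Since $mp_\eps\ge N+s$, \eqref{van} makes this as small as we wish if we take first $T$, then $\rho$, then $n$ large. The elementary inequality
$$E(x,y)(1+|y-y_j|)^{-m}\le C(1+|x-y_j|)^{-m}\big(E(x,y)+E(y_j,y)\big)$$
then gives $E(V\mathcal W)\le\frac12\mathcal W$. Hence
$$z\le Ez^{p_\eps}\le C_\rho\mathcal W+\tfrac12\|z/\mathcal W\|_\infty\mathcal W .$$
The norm is finite because $z$ has compact support. So $z\le C\mathcal W$, which is $u\le CW$.
\end{proof}

We record some consequences of \eqref{conc}. Since $c\ga^{m/2}\le W\le C\ga^{-m/2}$ in $\Om$, we have, uniformly in $\Om$ and for bounded $\tau$,
\begin{equation}\label{fW}
W^{-p}f(W\tau)\to\tau_+^p,\qquad W^{1-p}f'(W\tau)\to p\tau_+^{p-1},\qquad|Q'(W\tau)|\le C\ga^mW^p .
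\end{equation}
By dominated convergence, \eqref{conc} therefore implies
\begin{equation}\label{meas}
\ga^{-m/2}f(u_n)\,dx\rightharpoonup A\sum_jt_j\de_{\xi_j},\qquad\ga^{-m}Q(u_n)\,dx\rightharpoonup\frac mN\beta\sum_jt_j^{-r}\de_{\xi_j}.
\end{equation}
The densities tend to $0$ uniformly away from the points $\xi_j$.

For $Y\in C_c^\infty(\Om;\Rn)$ put $D_Yu=Y\cdot\nabla u+\frac m{2N}(\dv Y)u$. For a kernel $K$ put $K_Y=(D_Y^x+D_Y^y)K$. Then $H_Y$ is bounded, and
\begin{equation}\label{EY}
E_Y(x,y)=mE(x,y)\Big[\frac{\dv Y(x)+\dv Y(y)}{2N}-\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\Big].
\end{equation}
So $|E_Y|\le C\|\nabla Y\|_\infty E$. Moreover $E_Y=0$ on $B\times B$ if $Y(x)=bx+\eta$ on a ball $B$, with $b\in\R$ and $\eta\in\Rn$.

\begin{lemma}\label{l:poh}
Let $u=Gg$, where $g=f(u)+e$ is bounded and locally Lipschitz in $\Om$. Then
\begin{equation}\label{poh}
\iint G_Y(x,y)g(x)g(y)\,dx\,dy+\int Q(u)\dv Y=2\int e\,D_Yu .
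\end{equation}
\end{lemma}

\begin{proof}
Replace $E$ by $a_{N,s}(|x-y|^2+\tau^2)^{-m/2}$ in $G$, and call the new kernel $G^\tau$. By symmetry, $2\int g\,D_Y(G^\tau g)=\iint G^\tau_Y\,g\,g$. Let $\tau\to0$. On the left we integrate by parts, and on the right we use $|G^\tau_Y|\le C|x-y|^{-m}$. This gives $2\int g\,D_Yu=\iint G_Y\,g\,g$. Finally, $2\int f(u)D_Yu=-\int Q(u)\dv Y$.
\end{proof}

Given $a^0=(t^0,\xi^0)$, fix a small $\rho>0$ and cut-offs $\chi_j\in C_c^\infty(\Om)$ with disjoint supports and $\chi_j=1$ on $B_{2\rho}(\xi_j^0)$. Let $\mathcal Y$ be the space of fields $\sum_j\chi_j(x)(b_jx+\eta_j)$. For $Y\in\mathcal Y$, the kernel $G_Y$ is smooth near every $(\xi_i^0,\xi_j^0)$, and it equals $-H_Y$ there when $i=j$. For $a$ near $a^0$, direct differentiation gives
\begin{equation}\label{PY}
\Pi_Y(a):=A^2\sum_{i,j}t_it_jG_Y(\xi_i,\xi_j)+\frac mN\beta\sum_jt_j^{-r}\dv Y(\xi_j)=-2\nabla\Psi_k(a)\cdot v_Y(a),
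\end{equation}
where $v_Y(a)=\big(\frac m{2N}t_j\dv Y(\xi_j),\,Y(\xi_j)\big)_j$. The map $Y\mapsto v_Y(a)$ is an isomorphism from $\mathcal Y$ onto $\R^{k(N+1)}$.

\begin{proof}[\bf Proof of Theorem \ref{t:prof}]
Take the subsequence of Lemma \ref{l:dec}, with $\xi_{j,n}\to\xi_j\in\Om$.

{\bf Step 1}: \emph{The points $\xi_j$ are distinct.} Otherwise $\rho_n=\min_{i\ne j}|\xi_{i,n}-\xi_{j,n}|\to0$, and we may assume that the minimum is attained with $i=1$. Let $Y^0(x)=\chi(x)x$, where $\chi\in C_c^\infty(B_{1/2})$ and $\chi=1$ on $B_{1/4}$. Use \eqref{poh} with $e=0$ and $Y=\rho_nY^0((\cdot-\xi_{1,n})/\rho_n)$. The functions $H_Y$ and $\dv Y$ are uniformly bounded, so
$$\iint E_Yf(u)f(u)=O(\ga^m).$$
Let $\sigma_n$ be the image of $\ga^{-m/2}f(u)\,dx$ under $x\mapsto(x-\xi_{1,n})/\rho_n$. The last estimate becomes
$$\iint E_{Y^0}\,d\sigma_n\,d\sigma_n=O(\rho_n^m)\to0.$$

Put $\eta_{j,n}=(\xi_{j,n}-\xi_{1,n})/\rho_n$. The measures $\sigma_n$ have bounded mass, and their densities are at most $C(\ga/\rho_n)^{2s}\sum_j|x-\eta_{j,n}|^{-N-2s}$, where $\ga/\rho_n\to0$. Along a subsequence they converge vaguely to $A\sum_{j\in\mathcal J}t_j\de_{\eta_j}$. Here $\mathcal J$ is the set of $j$ for which $\eta_{j,n}$ has a finite limit $\eta_j$. It contains $1$ and at least one other index, $\eta_1=0$, and $|\eta_j|\ge1$ for $j\ne1$.

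The kernel $E_{Y^0}$ is $O(|x-y|^{-m})$. It vanishes if both points lie in $B_{1/4}$ or both lie outside $B_{1/2}$. So we may pass to the limit, and \eqref{EY} gives
$$\iint E_{Y^0}\,d\sigma_n\,d\sigma_n\to mA^2t_1\sum_{j\in\mathcal J\setminus\{1\}}t_jE(0,\eta_j)>0 .$$
This is a contradiction.

{\bf Step 2}: \emph{Conclusion.} Now $u_n$ concentrates at $a^0=(t,\xi)$. Divide \eqref{poh}, with $e=0$, by $\ga^m$ and use \eqref{meas}. We get $\Pi_Y(a^0)=0$ for all $Y\in\mathcal Y$, so $\nabla\Psi_k(a^0)=0$ by \eqref{PY}.

For $x$ away from the $\xi_j$, the functions $G(x,\cdot)/d(x)^s$ are bounded in $L^1(\Om)$ by (K2). Near each $\xi_j$ they are uniformly bounded and $s$-harmonic, hence equicontinuous. So \eqref{far} follows from $u_n=Gf(u_n)$ and \eqref{meas}.
\end{proof}

\section{\bf Uniqueness and the number of solutions}

Let $\eps_n\to0$ and $a_n\to a^0$, and put $\|w\|_*=\sup_\Om|w|/W$. Choose $\psi_0,\dots,\psi_N\in C_c^\infty(B_1)$ with $\int\psi_lZ_{l'}=\de_{ll'}$. Set
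$$e_{jl}=\mu_j^{-mp/2}\psi_l\big((\cdot-\xi_j)/\mu_j\big),\qquad\text{so that}\qquad\int we_{jl}=\int w^{[j]}\psi_l .$$
We have $GW^p\le CW$. Splitting the integral at $|x-y|=(1+|x|)/4$ shows that $E(U^p1_{\{|y|>T\}})\le CT^{-2s}U$ for $T\ge1$. This gives the following fact.
\begin{itemize}
\item[(F)] Suppose that $|g_n|\le CW^p$ and that $\mu_j^{mp/2}g_n(\xi_j+\mu_j\,\cdot)\to0$ in $C_{loc}(\Rn)$ for each $j$. Then $\|Gg_n\|_*\to0$ and $\ga^{-m/2}\int|g_n|\to0$.
\end{itemize}

\begin{lemma}\label{l:lin}
Let $V_n\in C(\overline\Om)$ satisfy $|V_n|\le CW^{p-1}$ and $\mu_j^{2s}V_n(\xi_j+\mu_j\,\cdot)\to pU^{p-1}$ in $C_{loc}(\Rn)$ for each $j$. For large $n$ and every $h\in C(\overline\Om)$, the system
\begin{equation}\label{lin}
w=G\Big(V_nw+\sum_{j,l}\alpha_{jl}e_{jl}\Big)+h,\qquad\int we_{jl}=0\quad\text{for all }j,l,
\end{equation}
has a unique solution $(w,\alpha)\in C(\overline\Om)\times\R^{k(N+1)}$, and $\|w\|_*+|\alpha|\le C\|h\|_*$. If $\|h_n\|_*\le C$ and $h_n^{[j]}\to0$ in $C_{loc}$ for each $j$, then $w_n^{[j]}\to0$ in $C_{loc}$ for each $j$.
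\end{lemma}

\begin{proof}
Consider first solutions with $\|w_n\|_*+|\alpha_n|\le C$ and $h_n^{[j]}\to0$. The functions $(w_n-h_n)^{[j]}$ are locally equicontinuous. The kernel $H$ and the other bubbles contribute $O(\ga^m)$ to them. So any subsequential limit $(\omega,\alpha)$ of $(w_n^{[j]},\alpha_n)$ satisfies
$$\omega=E\Big(pU^{p-1}\omega+\sum_l\alpha_{jl}\psi_l\Big),\qquad|\omega|\le CU,\qquad\int\omega\psi_l=0 .$$
Multiply by $pU^{p-1}Z_l$, integrate, and use $Z_l=E(pU^{p-1}Z_l)$. This gives $\alpha_{jl}=0$. Then $\omega=0$ by (K4). Hence $w_n^{[j]}\to0$ and $\alpha_n\to0$, and (F) gives $\|w_n-h_n\|_*\to0$.

In particular, $\|w_n\|_*+|\alpha_n|=1$ is incompatible with $\|h_n\|_*\to0$. This proves the estimate, and then the last assertion. The system is a compact perturbation of the identity, so solvability follows from the Fredholm alternative.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:loc}]
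Let $Y$ run over a basis of $\mathcal Y$. By \eqref{PY}, the map $\Pi=(\Pi_Y)_Y$ vanishes at $a^0$ and has invertible differential there.

{\bf Step 1}: \emph{Existence.} Let $a$ lie in a small closed ball $\mathcal B$ around $a^0$ which contains no other zero of $\Pi$. Put $u_0=G\sum_jU_{\mu_j,\xi_j}^p$ and $V=f'(u_0)$. Then $0\le u_0\le W$ and $u_0^{[j]}\to U$. We look for $u=u_0+w$ with
$$u=G(f(u)+e),\qquad e=\sum\alpha_{jl}e_{jl},\qquad\int we_{jl}=0.$$
This is \eqref{lin} with
$$h=G\Big(f(u_0)-\sum_jU_{\mu_j,\xi_j}^p\Big)+G\big(f(u_0+w)-f(u_0)-Vw\big).$$
The first term tends to $0$ in $\|\cdot\|_*$ by (F). By \eqref{fW}, the second has an arbitrarily small Lipschitz constant on $\{\|w\|_*\le\eta\}$ when $\eta$ is small and $n$ is large. These statements and Lemma \ref{l:lin} hold along every convergent sequence in $\mathcal B$, hence uniformly in $\mathcal B$. The contraction principle gives a solution $(w,\alpha)$, continuous in $a$, with $\|w\|_*+|\alpha|\to0$ uniformly.

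By interior regularity, Lemma \ref{l:poh} applies to $u$. By \eqref{meas}, the left side of \eqref{poh}, divided by $\ga^m$, converges to $\Pi_Y(a)$ uniformly in $\mathcal B$. Brouwer degree gives $a_n\to a^0$ at which it vanishes for all $Y\in\mathcal Y$. Thus $\int e\,D_Yu=0$ for all $Y\in\mathcal Y$.

Take $Y=\chi_j(x)(x-\xi_j)$, and $Y$ equal to $\mu_j\chi_j$ times a coordinate vector. This gives a homogeneous linear system for $(\alpha_{jl})_l$. After an integration by parts, its matrix tends to $(\int\psi_lZ_{l'})=\mathrm{Id}$. Hence $e=0$. Since $|u|\le C\ga^{-m/2}$, we have $f(u)\ge0$. So $u$ is positive, and it is a small solution.

{\bf Step 2}: \emph{Matching two solutions.} Let the solutions $u$ and $\hat u$ both concentrate at $a^0$. Near $(1,0)$, the map
$$(\tau,\eta)\mapsto\Big(\int\big(\tau^{m/2}u^{[j]}(\eta+\tau y)-U(y)\big)\psi_l(y)\,dy\Big)_l$$
converges uniformly to a map which vanishes at $(1,0)$ with differential $\mathrm{Id}$. So it has a zero tending to $(1,0)$. We may therefore choose the parameters $a=(t,\xi)$ of $u$ in \eqref{conc} so that $\int(u^{[j]}-U)\psi_l=0$ for all $j,l$. Choose the parameters $\hat a=(\hat t,\hat\xi)$ of $\hat u$ in the same way, and put $\de=|a-\hat a|\to0$. Below, $W$, $e_{jl}$ and the rescalings refer to $a$. Define
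$$\Phi(x)=x+\sum_j\chi_j(x)\Big(\hat\xi_j+\frac{\hat\mu_j}{\mu_j}(x-\xi_j)-x\Big),\qquad J=(\det D\Phi)^{1/(p+1)} .$$
Then $\Phi$ is a diffeomorphism of $\Om$, equal to the identity near $\pa\Om$, and $\|\Phi-\mathrm{id}\|_{C^2}\le C\de$. On $B^j=B_\rho(\xi_j^0)$ it is a similarity, with $\Phi(\xi_j)=\hat\xi_j$ and $J=\hat t_j/t_j$. Set
$$\tilde u=J\,\hat u\circ\Phi,\qquad\tilde f=J^pf(\hat u\circ\Phi),\qquad\tilde Q=J^{p+1}Q(\hat u\circ\Phi),$$
and $\widetilde K(x,y)=J(x)J(y)K(\Phi x,\Phi y)$ for any kernel $K$. A change of variables gives $\tilde u=\widetilde G\tilde f$. The function $\tilde u$ satisfies \eqref{conc} with the parameters $a$, and $w=u-\tilde u$ satisfies $\int we_{jl}=0$. The explicit forms of $f$ and $Q$ give
\begin{equation}\label{tf}
|\tilde f-f(\tilde u)|\le C\de\ga^mW^p,\qquad\tilde Q=\big(J^{-r}+O(\de\ga^m)\big)Q(\tilde u).
\end{equation}

Let $\mathcal K(x,y)=1$ on $\bigcup_jB^j\times B^j$, and $\mathcal K(x,y)=|x-y|^{-m}$ elsewhere in $\Om\times\Om$. Since $\Phi$ is a similarity on $B^j$, we have $\widetilde E=E$ and $\widetilde{E_Y}=E_Y=0$ on $B^j\times B^j$. With (K2) and \eqref{EY}, this gives
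\begin{equation}\label{tG}
|\widetilde G-G|+|\widetilde{G_Y}-G_Y|\le C\de\,\mathcal K,\qquad|G_Y|\le C\mathcal K,\qquad\mathcal KW^p\le C\ga^{m/2}.
\end{equation}
For the last bound, note that $\mathcal K(x,y)\le C$ if $y\in\bigcup_jB_{\rho/2}(\xi_j^0)$, while $W^p\le C\ga^{mp/2}$ outside these balls.

{\bf Step 3}: \emph{Estimate of $w$.} We have $w=G(Vw)+h$, where
$$V=\int_0^1f'(\tilde u+\tau w)\,d\tau,\qquad h=(G-\widetilde G)\tilde f+G(f(\tilde u)-\tilde f).$$
By \eqref{tf} and \eqref{tG}, $|h|\le C\de\ga^{m/2}$. Thus $\|h\|_*\le C\de$ and $|h^{[j]}|\le C\de\ga^m$. Lemma \ref{l:lin} gives $\|w\|_*\le C\de$. In particular, $u=\hat u$ if $\de=0$.

Suppose that $\de>0$ along a subsequence. Lemma \ref{l:lin} then also gives $w^{[j]}/\de\to0$ in $C_{loc}$. By (F), $\int W^{p-1}|w|=o(\de\ga^{m/2})$. With \eqref{fW} and \eqref{tf}, we obtain
\begin{equation}\label{small}
\int|\tilde f-f(u)|=o(\de\ga^{m/2}),\qquad\int|Q(\tilde u)-Q(u)|=o(\de\ga^m).
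\end{equation}

{\bf Step 4}: \emph{Uniqueness.} Write \eqref{poh} for $\hat u$, change variables by $\Phi$, and subtract \eqref{poh} for $u$:
\begin{align*}
0={}&\iint(\widetilde{G_Y}-G_Y)\tilde f(x)\tilde f(y)+\iint G_Y\,\big(\tilde f-f(u)\big)(x)\,\big(\tilde f+f(u)\big)(y)\\
&+\int\big(\tilde Q\,(\dv Y)\circ\Phi-Q(u)\dv Y\big).
\end{align*}
The second term is $o(\de\ga^m)$ by \eqref{tG} and \eqref{small}. The kernels $(\widetilde{G_Y}-G_Y)/\de$ are bounded by $C\mathcal K$ and are uniformly Lipschitz on each $B^i\times B^j$. So, by \eqref{meas} and \eqref{tf}, the first term is
$$\ga^mA^2\sum_{i,j}\big(\hat t_i\hat t_jG_Y(\hat\xi_i,\hat\xi_j)-t_it_jG_Y(\xi_i,\xi_j)\big)+o(\de\ga^m).$$
By \eqref{tf} and \eqref{small}, the third term is
$$\int\big(J^{-r}(\dv Y)\circ\Phi-\dv Y\big)Q(\tilde u)+o(\de\ga^m).$$
By \eqref{meas}, this equals
$$\ga^m\frac mN\beta\sum_j\big(\hat t_j^{-r}\dv Y(\hat\xi_j)-t_j^{-r}\dv Y(\xi_j)\big)+o(\de\ga^m).$$
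Altogether, $\Pi(\hat a)-\Pi(a)=o(|\hat a-a|)$. This contradicts the invertibility of $D\Pi(a^0)$. Hence $\de=0$ and $u=\hat u$ for large $n$.

{\bf Step 5}: \emph{Nondegeneracy.} Suppose that, along a subsequence, $\Ds\varphi=f'(u)\varphi$ with $0\ne\varphi\in X_0(\Om)$. Then $\varphi$ is continuous in $\Rn$ and smooth in $\Om$. Put $\hat u=u+\tau\varphi$. For fixed $n$ we have $\hat u=G(f(\hat u)+e)$, with $\|e\|_\infty=o(\tau)$ as $\tau\to0$. If $\tau=\tau_n>0$ is small enough, $\hat u$ concentrates at $a^0$, and we define $\de$, $\tilde u$ and $w$ as in Step 2.

The only effect of $e$ is to add a term to $h$ in Step 3 and, by Lemma \ref{l:poh}, a term to the identity in Step 4. For fixed $n$, both terms are $o(\tau)$. On the other hand,
$$\tau\|\varphi\|_\infty\le\|w\|_\infty+\|\tilde u-\hat u\|_\infty\le C_n(\|w\|_*+\de).$$
So we can take $\tau_n$ so small that both terms are at most $\ga^{2m}(\|w\|_*+\de)$ in absolute value. They are then absorbed in Steps 3 and 4, which give $\de=0$ and $w=0$. Thus $\varphi=0$, a contradiction.

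{\bf Step 6}: \emph{The count.} Along any sequence $\eps_n\to0$, Step 1 gives $n_0$ small solutions for large $n$. They are distinct by \eqref{meas}. Suppose there were $n_0+1$ along a subsequence. By Theorem \ref{t:prof}, along a further subsequence two of them would concentrate at the same critical point. By Step 4 they would coincide.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:conv}]
By Theorem \ref{t:robin}, $R$ has a unique critical point $\xi_0$, and $D^2R>0$. We may assume $\xi_0=0$, so that $x\cdot\nabla R(x)\ge0$ in $\Om$.

The function $\tau^mG(\tau x,\tau y)$ is the Green function of $\Om/\tau$, and these domains shrink as $\tau$ grows. Hence, for $x\ne y$,
$$\frac d{d\tau}\Big|_{\tau=1}G(\tau x,\tau y)\le-mG(x,y)<0 .$$
For $k\ge2$ it follows that $\frac d{d\tau}\big|_{\tau=1}\Psi_k(t,\tau\xi)>0$. So $\Psi_k$ has no critical point.

The function $\Psi_1(t,\xi)=\frac12A^2t^2R(\xi)+\beta\phi(t)$ has exactly one critical point, given by $\xi=\xi_0$ and $t^{-(r+2)}=A^2R(\xi_0)/\beta$. Its Hessian there is block diagonal and positive definite. Theorem \ref{t:loc} therefore applies with $n_0=1$. Together with Theorem \ref{t:max}, it gives (i), (ii), the concentration and the nondegeneracy. Finally, \eqref{conc} implies $\ga^{m/2}\|u_\eps\|_\infty\to1/t$, which is the stated limit.
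\end{proof}

\appendix
\section{\bf The Robin function of a convex domain}

\begin{theorem}\label{t:robin}
Let $N>2s$ and let $\Om\subset\Rn$ be a bounded convex open set, not necessarily smooth. Then $D^2R$ is positive definite at every point of $\Om$, and $R\ge c\,d^{-m}$. In particular, $R$ has exactly one critical point, which is a nondegenerate minimum.
\end{theorem}

\begin{proof}
{\bf Step 1}: \emph{A formula for $R$.} Let $\mathsf p_t(x-y)$ be the heat kernel of $\Ds$, that is, the transition density of the isotropic $2s$-stable process. Let $\mathsf p_t^O(x,y)$ be the kernel killed on leaving an open set $O$. Integrating Hunt's formula for $\mathsf p_t-\mathsf p_t^\Om$ in time gives
$$R(x)=\int_0^\infty\big(\mathsf p_t(0)-\mathsf p_t^\Om(x,x)\big)\,dt .$$
Let $\omega$ be the range of the stable bridge from $0$ to $0$ of duration $1$ (see \cite{FPY} for bridges). Almost surely $\omega$ is bounded, contains $0$, and is different from $\{0\}$. Its law is invariant under orthogonal maps. For $x\in O$,
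\begin{equation}\label{bridge}
\mathsf p_t^O(x,x)=\mathsf p_t(0)\,\mathbb P\big(x+t^{1/(2s)}\omega\subset O\big).
\end{equation}
Indeed, the bridge of duration $t$ from $x$ to $x$ stays in $O$ up to time $t'<t$ with probability $\mathsf p_t(0)^{-1}\int\mathsf p_{t'}^O(x,y)\,\mathsf p_{t-t'}(y-x)\,dy$. Letting $t'\to t$ and scaling gives \eqref{bridge}.

Define
$$\varrho(x,\omega)=\sup\{\tau\ge0:x+\tau\omega\subset\Om\}\in(0,\infty).$$
Since $\Om$ is convex, $x+\tau\omega\subset\Om$ for all $\tau<\varrho(x,\omega)$, and \emph{$\varrho(\cdot,\omega)$ is concave on $\Om$}. Using \eqref{bridge} and $\mathsf p_t(0)=\mathsf p_1(0)t^{-N/(2s)}$, we obtain
\begin{equation}\label{Rf}
R(x)=\mathsf p_1(0)\,\mathbb E\int_{\varrho(x,\omega)^{2s}}^\infty t^{-N/(2s)}\,dt=c_0\,\mathbb E\big[\varrho(x,\omega)^{-m}\big],\qquad c_0=\frac{2s}m\,\mathsf p_1(0).
\end{equation}
Let $\nu$ be the outer normal of a supporting hyperplane at a boundary point nearest to $x$. Then $1/\varrho(x,\omega)\ge d(x)^{-1}\sup_{z\in\omega}z\cdot\nu$. Hence $R\ge c\,d^{-m}$.

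{\bf Step 2}: \emph{The Hessian.} Fix $x\in\Om$ and a unit vector $\mathbf e$. Write $\varrho=\varrho(x,\omega)$, and let $\sigma=\sigma(\omega)$ be the left derivative of $\tau\mapsto\varrho(x+\tau\mathbf e,\omega)$ at $0$. For $0<\tau<d(x)$, concavity gives $0<\varrho(x\pm\tau\mathbf e,\omega)\le\varrho\pm\tau\sigma$. By the binomial series,
$$(\varrho+\tau\sigma)^{-m}+(\varrho-\tau\sigma)^{-m}-2\varrho^{-m}\ge m(m+1)\varrho^{-m-2}\sigma^2\tau^2 .$$
Since $R$ is smooth, \eqref{Rf} yields
$$D^2R(x)[\mathbf e,\mathbf e]\ge c_0\,m(m+1)\,\mathbb E\big[\varrho^{-m-2}\sigma^2\big].$$

{\bf Step 3}: \emph{$\sigma\ne0$ with positive probability.} For small $\eta>0$, let $O$ be the $\eta$-neighbourhood of the segment $[0,\mathbf e]$, and let $O'=O\setminus\overline{B_\eta(\mathbf e)}$. The killed kernel of $O$ is strictly positive, so
$$\mathsf p_1^O(0,0)=\int_O\mathsf p_{1/2}^O(0,y)^2\,dy>\int_{O'}\mathsf p_{1/2}^{O'}(0,y)^2\,dy=\mathsf p_1^{O'}(0,0).$$
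By \eqref{bridge}, with positive probability $\omega$ lies in $O$ and meets $\overline{B_\eta(\mathbf e)}$.

Let $g_y$ be the Minkowski gauge of $\Om-y$. It is Lipschitz, and $1/\varrho(y,\omega)=\sup_\omega g_y$. On the event above we thus have $|1/\varrho(y,\omega)-g_y(\mathbf e)|\le C_y\eta$. Fix $0<h<d(x)$. Then $1/g_{x-h\mathbf e}(\mathbf e)=1/g_x(\mathbf e)+h$. So for small $\eta$ we have $\varrho(x-h\mathbf e,\omega)>\varrho(x,\omega)$ on this event. By concavity, $\sigma<0$ there. Step 2 now gives $D^2R(x)[\mathbf e,\mathbf e]>0$.
\end{proof}

\end{document}
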